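\documentclass[onecolumn,nofootinbib,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\Br}{\mathcal B}
\newcommand{\etap}{\eta^{(\prime)}}
\newcommand{\n}{\bm n}
\newcommand{\tPi}{\widetilde\Pi}
\begin{document}

\title{Exact sum rule and bounds for $CP$ violation in three-body decays
from the $\rho$--$\omega$--$\phi$ resonance effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mixing of the $\rho$, $\omega$ and $\phi$ mesons has been predicted, at first order and for one set of perturbative QCD amplitudes, to drive the $CP$ asymmetry of $B^0\to\pi^+\pi^-\etap$ close to $100\%$. We treat the effect to all orders in the mixing, for arbitrary tree and penguin amplitudes, and with $B^0$ oscillations. The variation of the $CP$ observables along the $\pi^+\pi^-$ spectrum obeys an exact sum rule in which the interference with the $\rho$ cancels. A single quantity $H$ fixes how many $B$ mesons are needed to detect this variation by any method. If the $\rho$ channel has no asymmetry, $H$ is at most $1+\xi$ times the branching fraction of the $\omega$ and $\phi$ terms alone. The constant is optimal at each decay time, and for Breit--Wigner propagators $\xi=(m_\omega\Gamma_\omega+m_\phi\Gamma_\phi)/\sum_Vm_V\Gamma_V=0.086$. For one narrow resonance we also bound $H$ from below for every relative strong phase. Existing data then imply that a $3\sigma$ signal near the $\omega$ takes more than $4\times10^7$ $B\bar B$ pairs, against the earlier estimates of $10^5$--$10^6$. For a weak signal, the optimal event weight needs at least $2.4$ times fewer events than the recently proposed sign-weighted asymmetry.
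\end{abstract}
\maketitle

\section{Introduction}

A direct $CP$ asymmetry needs two amplitudes that differ in both a weak and a strong phase. The standard model supplies the weak phase through the Cabibbo--Kobayashi--Maskawa (CKM) matrix \cite{KM}, but strong phases are hard to calculate. Three-body $B$ decays help here, because an intermediate resonance adds a strong phase whose mass dependence is known.

On the experimental side, LHCb has resolved several sources of $CP$ violation in $B^+\to\pi^+\pi^+\pi^-$ and $B^+\to K^+\pi^+\pi^-$ \cite{LHCb1,LHCb2}. Less is known about the channels with an $\etap$. BaBar found evidence for $B^0\to\omega\etap$ and set limits on $B^0\to\phi\etap$ \cite{BaBar}. Binned and unbinned methods exist to search a Dalitz plot for local asymmetries \cite{Miranda,Williams}.

On the theoretical side, $\rho$--$\omega$ interference in $B$ decays was studied by Lipkin \cite{Lipkin}, by Enomoto and Tanabashi \cite{ET}, and by Gardner, O'Connell and Thomas \cite{GOT}. Reference~\cite{ET} estimated that some modes give a $3\sigma$ signal with $10^9$ $B\bar B$ pairs. Atwood and Soni used the time dependence of $B^0\to\rho^0(\omega)+\text{pseudoscalar}$ to extract weak phases \cite{AS01}. Dispersive descriptions of the $\pi\pi$ line shapes have been developed more recently \cite{Heuser}.

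L\"u, Zhao, Liu and Guo \cite{Lu} added the $\phi$ meson at first order in isospin breaking. With perturbative QCD (PQCD) amplitudes they obtained peak asymmetries of $99.6\%$ for $B^0\to\pi^+\pi^-\eta$ and $95.9\%$ for $B^0\to\pi^+\pi^-\eta'$. They estimated that $10^5$ and $10^6$ pairs would show them at $3\sigma$. Asymmetries integrated over a mass window have been calculated for related channels \cite{Wang,Shi}, but they suffer from cancellations. To avoid these, Guo, L\"u and Zhang recently proposed the weight ${\rm sgn}(s-m_\omega^2)$ \cite{GLZ}. Each of these predictions is for a chosen observable and a chosen model of the weak amplitudes.

We remove both restrictions, as well as the expansion in the mixing. The main results are the sum rule (\ref{sumrule}), the upper bound (\ref{causal}) with its optimal constant (\ref{xi}), and the lower bounds (\ref{floor}) and (\ref{half}). To our knowledge they are new. The tools are standard: the Hellinger distance \cite{LeCam}, optimal observables \cite{AS92}, and the Poisson formula and Blaschke products \cite{Garnett}.

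Section~\ref{main} contains the formalism, the derivations and the numerical consequences. Section~\ref{summary} summarizes the results and their limits. The statistical statements are proved in the Appendix.

\section{$CP$ violation from the resonance effects to all orders}\label{main}

\subsection{Formalism}

Let $\sqrt s$ be the $\pi^+\pi^-$ mass, $\gamma_V=m_V\Gamma_V$ and $s_V=s-m_V^2+i\gamma_V$. The inverse propagator of the three mesons is
\begin{equation}
G^{-1}=\begin{pmatrix}
s_\rho&-\tPi_{\rho\omega}&-\tPi_{\rho\phi}\\
-\tPi_{\rho\omega}&s_\omega&-\Pi_{\omega\phi}\\
-\tPi_{\rho\phi}&-\Pi_{\omega\phi}&s_\phi
\end{pmatrix}.
\end{equation}
A meson produced as $V$ decays to $\pi^+\pi^-$ with amplitude $T_V=\sum_{V'}G_{VV'}g_{V'}$, where $g_{V'}$ are the two-pion couplings. As in Ref.~\cite{Lu}, we take the $P$-wave amplitude in the quasi-two-body form $\sum_VT_V(s)a_V$, with $a_V$ the amplitude of $B^0\to V\etap$. Let $\bar a_V$ be the $\bar B^0$ amplitude, including the factor $q/p$ and the $CP$ parity. We put $\psi_V=(a_V,\bar a_V)$ and assume $\psi_\rho\ne0$. After the common factor $T_\rho$ is removed, the two decay amplitudes are
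\begin{equation}
\psi(s)=(a,\bar a)=\psi_\rho+\chi(s),\qquad
\chi(s)=(f,\bar f)=h_\omega(s)\psi_\omega+h_\phi(s)\psi_\phi,\qquad h_V=\frac{T_V}{T_\rho}.
\label{amp}
\end{equation}

If the direct couplings $g_\omega$ and $g_\phi$ are absorbed in the $\tPi$, as is customary \cite{MOW,GO}, the last two rows of $G^{-1}T=g$ give
\begin{equation}
h_\omega=\frac{\tPi_{\rho\omega}s_\phi+\tPi_{\rho\phi}\Pi_{\omega\phi}}{s_\omega s_\phi-\Pi_{\omega\phi}^2},\qquad
h_\phi=\frac{\tPi_{\rho\phi}s_\omega+\tPi_{\rho\omega}\Pi_{\omega\phi}}{s_\omega s_\phi-\Pi_{\omega\phi}^2}.
\label{h}
\end{equation}
No expansion has been made. Setting $\Pi_{\omega\phi}=0$ gives $h_V=\tPi_{\rho V}/s_V$, the form used in Ref.~\cite{Lu}.

We collect $|T_\rho|^2$, phase space and any flavor-blind acceptance in a measure $d\mu=W(s)\,ds$. It is normalized so that $d\Br=\frac12|\psi|^2d\mu$ is the flavor-averaged differential branching fraction. The $CP$ observables of a pair $(a,\bar a)$ form the unit vector
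\begin{equation}
\n=(A,S,D)=\frac{\big(|\bar a|^2-|a|^2,\ 2\,{\rm Im}\,a^*\bar a,\ 2\,{\rm Re}\,a^*\bar a\big)}{|a|^2+|\bar a|^2},
\label{n}
\end{equation}
where $A$ is the direct asymmetry. We write $\n(s)$, $\n_\chi(s)$ and $\n_V$ for the vectors of $\psi(s)$, $\chi(s)$ and $\psi_V$. The $\omega$ and $\phi$ terms alone have the branching fraction and mean vector
\begin{equation}
\Br_m=\frac12\int|\chi|^2d\mu,\qquad
\n_m=\frac1{2\Br_m}\int|\chi|^2\,\n_\chi\,d\mu,\qquad |\n_m|\le1 .
\end{equation}

We neglect $\Delta\Gamma_d$ and take $|q/p|=1$. With $\tau=\Gamma_dt$ and $x=\Delta m_d/\Gamma_d$, oscillations multiply $\psi$ by $e^{-\tau/2}\exp(ix\tau\sigma_1/2)$, where $\sigma_1$ is the Pauli matrix. Amplitudes at time $\tau$ will be written without the factor $e^{-\tau/2}$. The asymmetry between initial $\bar B^0$ and $B^0$ mesons is
\begin{equation}
A(s,\tau)=\bm e(\tau)\cdot\n(s),\qquad \bm e(\tau)=(\cos x\tau,\ \sin x\tau,\ 0).
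\end{equation}
Likewise $A_\rho(\tau)=\bm e\cdot\n_\rho$ and $A_m(\tau)=\bm e\cdot\n_m$. Since $\int_0^\infty e^{-\tau}e^{2ix\tau}d\tau=1/(1-2ix)$, the matrix $E=\int_0^\infty e^{-\tau}\bm e\,\bm e^Td\tau$ has the eigenvalues
\begin{equation}
\lambda_\pm=\frac12\Big(1\pm\frac1{\sqrt{1+4x^2}}\Big)
\end{equation}
in the $(A,S)$ plane. All formulas at fixed $\tau$ also apply to charged $B$ decays of the form (\ref{amp}), with $\tau=0$.

\subsection{$CP$ violation in $B^0\to\rho^0(\omega,\phi)\etap\to\pi^+\pi^-\etap$}

In this subsection $W\ge0$ is arbitrary, and $h_\omega$ and $h_\phi$ are any functions square integrable with respect to $\mu$. Running widths and $s$-dependent mixing are therefore included.

For two pairs of amplitudes define $\psi\wedge\psi'=a\bar a'-\bar aa'$. Equation~(\ref{n}) gives $|\psi^\dagger\psi'|^2=\frac12|\psi|^2|\psi'|^2(1+\n\cdot\n')$. Together with $|\psi\wedge\psi'|^2+|\psi^\dagger\psi'|^2=|\psi|^2|\psi'|^2$, this yields
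\begin{equation}
|\psi\wedge\psi'|^2=\tfrac14|\psi|^2|\psi'|^2\,|\n-\n'|^2 .
\label{wedge}
\end{equation}
Because $\psi(s)\wedge\psi_\rho=\chi(s)\wedge\psi_\rho$, we have at every $s$
\begin{equation}
|\psi(s)|^2\,|\n(s)-\n_\rho|^2=|\chi(s)|^2\,|\n_\chi(s)-\n_\rho|^2 .
\label{point}
\end{equation}
Both sides are proportional to the decay rate of the neutral $B$ state that cannot decay to $\rho^0\etap$. Such states are familiar from tests of time reversal \cite{BB}. Integration gives the sum rule
\begin{equation}
\boxed{\ \frac12\int|\n(s)-\n_\rho|^2\,d\Br=Q,\qquad Q\equiv\Br_m\,(1-\n_\rho\cdot\n_m).\ }
\label{sumrule}
\end{equation}
The curve $\n(s)$ depends strongly on the phase of $\chi$ relative to $\psi_\rho$, but $Q$ does not. In particular, the masses at which $|A(s)-A_\rho|\ge A_0$ carry a branching fraction of at most $2Q/A_0^2$.

For one narrow state $V$ we have $\n_m=\n_V$. Write $a_V=V_{ub}^*V_{ud}\,t_V-V_{tb}^*V_{td}\,p_V$ in terms of tree and penguin amplitudes. Then Eq.~(\ref{wedge}) gives
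\begin{equation}
Q=\tfrac12\Br_m\ell^2,\qquad
\ell\equiv|\n_V-\n_\rho|=\frac{4|J|\,|t_\rho p_V-t_Vp_\rho|}{|\psi_\rho|\,|\psi_V|},
\label{ell}
\end{equation}
where $J$ is the Jarlskog invariant.

We now ask how much of this variation can be observed. To establish the resonance effect, an experiment must reject the hypothesis that $A(s,\tau)=A_\rho(\tau)$ for all $s$, with the flavor-summed spectrum left free. At time $\tau$ write $(|a_\rho|,|\bar a_\rho|)=|\psi_\rho|(\cos\theta,\sin\theta)$, so that $A_\rho(\tau)=-\cos2\theta$. Define
\begin{equation}
H(\tau)=\int\big(|\bar a|\cos\theta-|a|\sin\theta\big)^2d\mu,\qquad
H=\int_0^\infty e^{-\tau}H(\tau)\,d\tau .
\label{H}
\end{equation}
Consider $N$ pairs $B^0\bar B^0$ with known initial flavors, and require both error probabilities of the test to be at most $\epsilon<1/2$. The Appendix shows that
\begin{equation}
NH\ge\ln\frac1{4\epsilon(1-\epsilon)}\quad\text{is necessary},\qquad
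NH\ge2\ln\frac1\epsilon\quad\text{is sufficient}.
\label{test}
\end{equation}
The first statement covers every binning, weight and likelihood fit. To quote standard deviations we use $Z=2\sqrt{NH}$, which for a weak signal is the expected significance of the best weighted asymmetry.

Put $(|a|,|\bar a|)=|\psi|(\cos\theta',\sin\theta')$. The integrand of $H(\tau)$ is then $|\psi|^2\sin^2(\theta'-\theta)$, while $A-A_\rho=2\sin(\theta'+\theta)\sin(\theta'-\theta)$. By the triangle inequality the same integrand is at most $|\psi\wedge\psi_\rho|^2/|\psi_\rho|^2$, which does not depend on $\tau$ and integrates to $Q$. Hence
\begin{equation}
\frac12\int\big[A(s,\tau)-A_\rho(\tau)\big]^2d\Br\ \le\ H(\tau)\ \le\ Q\ \le\ 2\Br_m .
\label{sandwich}
\end{equation}

The bound $2\Br_m$ can be lowered, because the phase of a resonance changes across its peak and cannot be favorable at all masses. Let $\mathcal L$ be the linear span of $h_\omega$ and $h_\phi$, with norm $\|u\|^2=\int|u|^2d\mu$, and let
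\begin{equation}
\xi=\max_{u\in\mathcal L,\ \|u\|=1}\Big|\int u^2\,d\mu\Big|\ \le1 .
\label{xidef}
\end{equation}
Applying $4uu'=(u+u')^2-(u-u')^2$ to unit vectors shows that $|\int uu'\,d\mu|\le\xi\|u\|\|u'\|$ on $\mathcal L$.

At fixed $\tau$, multiply $a$ and $\bar a$ by constant phases that make $a_\rho$ and $\bar a_\rho$ nonnegative. This leaves $H(\tau)$ unchanged and keeps $f$ and $\bar f$ in $\mathcal L$. We compare $\bar a$ with the complex conjugate of $a$:
\begin{equation}
\big||\bar a|\cos\theta-|a|\sin\theta\big|\le|\bar a\cos\theta-a^*\sin\theta|=|\bar f\cos\theta-f^*\sin\theta| .
\end{equation}
Squaring and integrating,
\begin{equation}
H(\tau)\le\|\bar f\|^2\cos^2\theta+\|f\|^2\sin^2\theta-\sin2\theta\ {\rm Re}\!\int f\bar f\,d\mu .
\end{equation}
Here $\|\bar f\|^2=\Br_m(1+A_m)$ and $\|f\|^2=\Br_m(1-A_m)$. With all asymmetries taken at time $\tau$, we obtain
\begin{equation}
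\boxed{\ H(\tau)\le\Br_m\Big[1-A_\rho A_m+\xi\sqrt{(1-A_\rho^2)(1-A_m^2)}\Big].\ }
\label{causal}
\end{equation}
For $A_\rho=0$ this implies $H(\tau)\le(1+\xi)\Br_m$.

No smaller number can replace $\xi$ in either inequality. To see this, choose $u\in\mathcal L$ with $\|u\|=1$ and $\int u^2d\mu=\xi$. At the given time take $\psi_\rho=(\cos\theta,\sin\theta)$ and $\chi=z\,u\,(-\cos\theta,\sin\theta)$ with $z>0$. Then $A_m=A_\rho$ and $\Br_m=z^2/2$. As $z\to0$, dominated convergence gives
\begin{equation}
\frac{H(\tau)}{\Br_m}=\frac{1-A_\rho^2}{2z^2}\int\big(|1+zu|-|1-zu|\big)^2d\mu
\ \longrightarrow\ 2(1-A_\rho^2)\int({\rm Re}\,u)^2d\mu=(1-A_\rho^2)(1+\xi),
\end{equation}
which saturates Eq.~(\ref{causal}).

For the time average we use $\sqrt{(1-A_\rho^2)(1-A_m^2)}\le1-|A_\rho A_m|$. Let $r_\rho\le1$ be the length of the $(A,S)$ part of $\n_\rho$. By the Cauchy--Schwarz inequality, the time average of $|A_\rho A_m|$ is at most $\lambda_+r_\rho$. Therefore, for all weak amplitudes,
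\begin{equation}
H\le\big[1+\xi+(1-\xi)\lambda_+r_\rho\big]\,\Br_m .
\label{ceiling}
\end{equation}

\subsection{The details of calculation}

\paragraph*{The constant $\xi$.}
Take constant widths and mixing parameters, and $W\propto1/|s_\rho|^2$ on the whole real axis. The functions (\ref{h}) have two poles $z_1$ and $z_2$, which lie in the lower half plane because the states decay. We assume the generic case in which $h_\omega$ and $h_\phi$ are linearly independent; otherwise the result below is an upper bound on $\xi$. Then $\mathcal L$ consists of all polynomials of degree at most one divided by $(s-z_1)(s-z_2)$.

Put $z_0=m_\rho^2-i\gamma_\rho$. The sum $z_1+z_2$ does not depend on $\Pi_{\omega\phi}$, so
\begin{equation}
\gamma\equiv-{\rm Im}(z_0+z_1+z_2)=\gamma_\rho+\gamma_\omega+\gamma_\phi .
\end{equation}
The scale of $\mu$ drops out of $\xi$, and we may set $d\mu=\gamma_\rho\,ds/(\pi|s-z_0|^2)$. For a bounded rational function $F$ with no pole in the upper half plane, closing the contour gives $\int F\,d\mu=F(z_0^*)$. Hence, for $u\in\mathcal L$,
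\begin{equation}
\int u^2d\mu=u(z_0^*)^2=\Big(\int u\,d\mu\Big)^2 .
\end{equation}
It follows that $\xi$ is the squared norm of the orthogonal projection of the constant function $1$ on $\mathcal L$. To find this projection, define
\begin{equation}
\Theta(s)=\prod_{j=0}^2\frac{s-z_j^*}{s-z_j},\qquad
k(s)=\frac{(s-z_0)\,[1-\Theta(s)]}{2i\gamma}.
\end{equation}
At large $s$ one has $\Theta=1-2i\gamma/s+O(s^{-2})$, so $k(\infty)=1$. The denominator of $k$ is $(s-z_1)(s-z_2)$. Thus $1-k\in\mathcal L$. On the real axis $\Theta^*=1/\Theta$, and for $u\in\mathcal L$
\begin{equation}
\int k^*u\,d\mu\ \propto\ \int\frac{u(s)\,ds}{s-z_0}-\int\frac{u(s)\,ds}{(s-z_0)\Theta(s)}=0 .
\end{equation}
Both integrals vanish: the integrands are $O(s^{-2})$, the first has poles only below the axis, and the second only above it. The projection is therefore $1-k$, with squared norm $\int(1-k)\,d\mu=1-k(z_0^*)$. Since $\Theta(z_0^*)=0$, we have $k(z_0^*)=\gamma_\rho/\gamma$, and
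\begin{equation}
\boxed{\ \xi=\frac{m_\omega\Gamma_\omega+m_\phi\Gamma_\phi}{m_\rho\Gamma_\rho+m_\omega\Gamma_\omega+m_\phi\Gamma_\phi}.\ }
\label{xi}
\end{equation}
Neither the mixing parameters nor the mass differences appear.

The integrand of $H(\tau)$ is nonnegative. A weight with thresholds or cuts may thus be replaced by any larger weight of this form, with $\Br_m$ evaluated for the larger weight.

\paragraph*{A lower bound for every strong phase.}
The sum rule alone does not guarantee a signal, because $D$ is not measured when $\Delta\Gamma_d=0$. We need to know how $Q$ is shared among the three components of $\n$.

Keep one narrow state, with $h_V=\tPi_{\rho V}/s_V$, constant parameters and $\ell>0$. Define
\begin{equation}
y=\frac{s-m_V^2}{\gamma_V},\qquad R=\frac{|\tPi_{\rho V}|}{\gamma_V}\frac{|\psi_V|}{|\psi_\rho|}.
\end{equation}
Complete $\varepsilon_0=\psi_\rho/|\psi_\rho|$ to an orthonormal basis $\varepsilon_0,\varepsilon_1$ such that
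\begin{equation}
\frac{\tPi_{\rho V}\,\psi_V}{\gamma_V|\psi_\rho|}=(c_1+ic_2)\,\varepsilon_0+d\,\varepsilon_1,\qquad d>0 .
\end{equation}
Then $c_1^2+c_2^2+d^2=R^2$, and $d=R\ell/2$ by Eq.~(\ref{wedge}). The argument of $c_1+ic_2$ is the relative strong phase, which the two-body observables leave free.

Put $v=1+c_2$ and $\Delta=\sqrt{v^2+d^2}$. The amplitude $\psi(s)$ is proportional to $(y+c_1+iv)\varepsilon_0+d\,\varepsilon_1$. A unitary change of basis rotates all the vectors $\n$ rigidly. In rotated axes with $\n_\rho=(1,0,0)$, Eq.~(\ref{n}) gives
\begin{equation}
\n(s)-\n_\rho=\frac{2d\,(-d,\ v,\ y+c_1)}{(y+c_1)^2+\Delta^2}
=\frac{2d}{\Delta}\sin\beta\ \hat{\bm u},\qquad
\hat{\bm u}=\bm u_1\cos\beta+\bm u_2\sin\beta .
\label{circle}
\end{equation}
Here $\beta=\arg(y+c_1+i\Delta)$, and $\bm u_1=(0,0,1)$ and $\bm u_2=(-d,v,0)/\Delta$ are orthonormal. So $\n(s)$ runs once around a circle of radius $d/\Delta$. The rapid variation found in Ref.~\cite{Lu} is the projection of this circle on the $A$ axis.

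By Eq.~(\ref{point}), the matrix of second moments is
\begin{equation}
M\equiv\int(\n-\n_\rho)(\n-\n_\rho)^T\,d\Br=2Q\,\langle\hat{\bm u}\hat{\bm u}^T\rangle_W ,
\end{equation}
where $\langle\ \rangle_W$ is the normalized average with weight $W\,dy/(1+y^2)$. For constant $W$, closing the contour in the lower half plane gives
\begin{equation}
\langle e^{2i\beta}\rangle=\int\frac{dy}{\pi(1+y^2)}\,\frac{y+c_1+i\Delta}{y+c_1-i\Delta}
=\frac{c_1+i(\Delta-1)}{c_1-i(\Delta+1)} .
\label{zeta}
\end{equation}
Let $\zeta$ be the modulus of this number. For constant $W$ the eigenvalues of $M$ are then exactly $Q(1+\zeta)$, $Q(1-\zeta)$ and $0$.

Since $c_1^2+\Delta^2+1=R^2+2v$, the Cauchy--Schwarz inequality gives
\begin{equation}
\frac{1+\zeta^2}{1-\zeta^2}=\frac{v+R^2/2}{\sqrt{v^2+d^2}}\le\sqrt{1+\frac{R^4}{4d^2}}=\sqrt{1+\frac{R^2}{\ell^2}},
\qquad\text{so}\qquad
\zeta\le\zeta_0\equiv\frac{R}{\ell+\sqrt{\ell^2+R^2}}<1 .
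\end{equation}

For a general weight put $\kappa=\sup W\big/\int W\,dy/[\pi(1+y^2)]$. The average of a nonnegative function is at most $\kappa$ times its value for constant $W$. The largest eigenvalue of $\langle\hat{\bm u}\hat{\bm u}^T\rangle_W$ is thus at most $\kappa(1+\zeta_0)/2$. The trace is one, so the other eigenvalue in the plane of $\bm u_1$ and $\bm u_2$ is at least $1-\kappa(1+\zeta_0)/2$.

Two planes through the origin share a line. Hence there is a unit vector $\bm m$ that lies both in this plane and in the $(A,S)$ plane. It satisfies $E\ge\lambda_-\bm m\bm m^T$, and Eq.~(\ref{sandwich}) gives $H\ge\frac12{\rm tr}(EM)\ge\frac12\lambda_-\bm m^TM\bm m$. For every value of the relative strong phase, therefore,
\begin{equation}
\boxed{\ \lambda_-\Big[1-\frac\kappa2(1+\zeta_0)\Big]\,Q\ \le\ H\ \le\ Q .\ }
\label{floor}
\end{equation}
Both ends depend only on two-body observables and resonance parameters. In the narrow-width limit $\kappa=1$, the lower end is positive whenever $\n_V\ne\n_\rho$.

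\paragraph*{Weak mixing terms and the best weight.}
A closer estimate holds when the mixing term is small. Keep one narrow state and constant $W$. At a given time let $u=\tPi_{\rho V}a_V/(\gamma_Va_\rho)$, define $\bar u$ in the same way, and suppose $U=\max(|u|,|\bar u|)<1$. From Eq.~(\ref{H}) and $Q=\int|\chi\wedge\psi_\rho|^2d\mu/|\psi_\rho|^2$,
\begin{equation}
\frac{H(\tau)}{Q}=\int\frac{dy}{\pi(1+y^2)}\left(\frac{|y+i+\bar u|-|y+i+u|}{|\bar u-u|}\right)^2 .
\end{equation}
With this weight, $\alpha=\arg(y+i)$ is uniform on $(0,\pi)$. Let $\delta=\arg(\bar u-u)$. By the mean value theorem the ratio in brackets equals $\cos(\alpha+\alpha'-\delta)$, where $\alpha'=\arg[1+u'/(y+i)]$ for some $u'$ on the segment from $u$ to $\bar u$. Thus $|\sin\alpha'|\le U\sin\alpha$. Using $|\cos^2(\alpha+\alpha'-\delta)-\cos^2(\alpha-\delta)|\le|\sin\alpha'|$ and averaging over $\alpha$, we find
\begin{equation}
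\left|\frac{H(\tau)}{Q}-\frac12\right|\le\frac{2U}{\pi}.
\label{half}
\end{equation}
For $U<\pi/4$ this is a positive lower bound on the signal in the direct asymmetry alone, again for every strong phase.

At leading order in $U$, the signal has the shape
\begin{equation}
A-A_\rho\ \propto\ w_0(y)=\frac{y\cos\delta+\sin\delta}{1+y^2},\qquad \int w_0^2\,dy=\frac\pi2 .
\end{equation}
By Eq.~(\ref{weighted}), an asymmetry weighted with $w(y)$ retains the fraction $F=(\int ww_0\,dy)^2/(\frac\pi2\int w^2dy)$ of the best $Z^2$. For the plain and the sign-weighted asymmetry in a window $|y|<L$,
\begin{equation}
F_{\rm plain}=\frac{4\arctan^2L}{\pi L}\sin^2\delta,\qquad
F_{\rm sgn}=\frac{\ln^2(1+L^2)}{\pi L}\cos^2\delta .
\label{eff}
\end{equation}
The two weights $1/(1+y^2)$ and $y/(1+y^2)$ are orthogonal and give $F=\sin^2\delta$ and $F=\cos^2\delta$. Together they retain the whole signal without prior knowledge of $\delta$.

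\subsection{Input parameters}

We use the resonance parameters of Ref.~\cite{Lu}, in MeV:
\begin{equation}
m_\rho=775.26,\quad \Gamma_\rho=150,\qquad m_\omega=782.65,\quad\Gamma_\omega=8.49,\qquad m_\phi=1020,\quad\Gamma_\phi=4.23 .
\end{equation}
From Ref.~\cite{PDG} we take $x=0.77$, $\Br(\omega\to\pi^+\pi^-)=1.53\%$ and $\Br(\phi\to\pi^+\pi^-)=7.3\times10^{-5}$. These values give $\xi=0.086$, $\lambda_+=0.772$ and $\lambda_-=0.228$. For the $\omega$ with $W\propto1/|s_\rho|^2$, the convolution of two Lorentzians gives
\begin{equation}
\kappa=\frac{(m_\omega^2-m_\rho^2)^2+(\gamma_\rho+\gamma_\omega)^2}{\gamma_\rho(\gamma_\rho+\gamma_\omega)}=1.066 .
\end{equation}

For each narrow state we use the narrow-width relation
\begin{equation}
\Br_m\simeq\Br(B^0\to V\etap)\,\Br(V\to\pi^+\pi^-).
\label{nwa}
\end{equation}
The same convolution shows that, for this $W$, the correction is about $-5\%$ for the $\omega$ and $+3\%$ for the $\phi$.

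The mixing parameter is needed only in $R$. We take $|\tPi_{\rho\omega}|=3500~{\rm MeV}^2$ from the pion form factor \cite{GO}. Through $\Gamma(\omega\to\pi\pi)\simeq|\tPi_{\rho\omega}/s_\rho(m_\omega^2)|^2\,\Gamma_\rho$, this corresponds to a branching fraction of $1.6\%$. The central value $(-4760-6180i)~{\rm MeV}^2$ of Ref.~\cite{Lu} would give $7.9\%$, five times the measured one.

\subsection{Numerical results}

All numbers below come from inserting these inputs in the closed formulas. Equation~(\ref{ceiling}) gives $H<1.8\,\Br_m$ for arbitrary weak amplitudes. Reaching $Z=3$ therefore requires
\begin{equation}
N_{3\sigma}=\frac{9}{4H}>\frac{1.25}{\Br_m}.
\label{N}
\end{equation}
Table~\ref{tab} applies this to each narrow state separately.

\begin{table}[h]
\caption{Lower limits on the number of $B^0\bar B^0$ pairs for a $3\sigma$ signal of the resonance effect in an ideal detector. The data column uses the $90\%$ confidence limits of Ref.~\cite{BaBar}, listed in the second column. The PQCD column uses the central branching fractions of Ref.~\cite{GCX}, which are $2.7\times10^{-7}$, $7.5\times10^{-8}$, $6.3\times10^{-9}$ and $7.3\times10^{-9}$. The last column is Eq.~(\ref{dZ}) at the sample size of Ref.~\cite{Lu}.}
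\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccc}
Channel & $\Br(B^0\to V\etap)$ & Limit from data & Limit in PQCD & Estimate of Ref.~\cite{Lu} & Bound on $|\Delta Z|$\\
\hline
$\omega\eta$ & $<1.4\times10^{-6}$ & $5.8\times10^{7}$ & $3.0\times10^{8}$ & $10^{5}$ & $0.13$\\
$\omega\eta'$ & $<1.8\times10^{-6}$ & $4.5\times10^{7}$ & $1.1\times10^{9}$ & $10^{6}$ & $0.47$\\
$\phi\eta$ & $<0.5\times10^{-6}$ & $3.4\times10^{10}$ & $2.7\times10^{12}$ & $10^{9}$ & $0.54$\\
$\phi\eta'$ & $<1.1\times10^{-6}$ & $1.6\times10^{10}$ & $2.3\times10^{12}$ & $10^{8}$ & $0.25$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The estimates of Ref.~\cite{Lu} concern a test of $A=0$, whereas $H$ concerns a test of $A=A_\rho$. A direct comparison is still possible. The Appendix shows that, for any null hypothesis, the mixing terms change $Z$ by at most
\begin{equation}
|\Delta Z|\le2\sqrt{2N\Br_m}.
\label{dZ}
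\end{equation}
At the sample sizes quoted there for $3\sigma$, this is about half a standard deviation or less. Those estimates are too low because they combine the peak asymmetry with the branching fraction of the whole $\rho$.

To illustrate the lower bound we take two benchmarks, chosen to resemble the next-to-leading-order PQCD results of Ref.~\cite{ZX}. They are assumed inputs. For the $\eta$ let $\Br(\omega\eta)=7\times10^{-7}$, $\Br(\rho^0\eta)=1.3\times10^{-7}$ and $\ell=1.2$. Then $R=1.22$, $\zeta_0=0.42$ and $Q=7.7\times10^{-9}$. For the $\eta'$ let the same three inputs be $5.5\times10^{-7}$, $1.0\times10^{-7}$ and $0.9$. Then $R=1.24$, $\zeta_0=0.51$ and $Q=3.4\times10^{-9}$. For every relative strong phase, Eq.~(\ref{floor}) gives
\begin{equation}
2.9\times10^8\lesssim N_{3\sigma}\lesssim5.3\times10^9\quad(\eta),\qquad
6.6\times10^8\lesssim N_{3\sigma}\lesssim1.5\times10^{10}\quad(\eta').
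\end{equation}
The upper ends remain valid for larger $\ell$. Since $\ell\ge|A_\omega-A_\rho|$, the two-body branching fractions and direct asymmetries suffice to establish them.

Finally, the window $m_\omega\pm\Gamma_\omega$ of Ref.~\cite{GLZ} corresponds to $L=2$. Equation~(\ref{eff}) gives $F_{\rm plain}=0.78\sin^2\delta$ and $F_{\rm sgn}=0.41\cos^2\delta$. For a weak signal the weight $w_0$ thus needs at least $2.4$ times fewer events than the sign-weighted asymmetry. It needs about $1.3$ to $2.4$ times fewer than the best combination of the two window asymmetries.

\section{Summary and discussion}\label{summary}

We have extended the first-order PQCD analysis of $\rho$--$\omega$--$\phi$ mixing in $B^0\to\pi^+\pi^-\etap$ to all orders, to arbitrary weak amplitudes and to the full time dependence. The rate-weighted variation of the $CP$ observables is fixed exactly by Eq.~(\ref{sumrule}). Its observable part $H$ is limited by the branching fraction of the $\omega$ and $\phi$ terms, however high the peak asymmetry is. At fixed decay time the constant in this limit is optimal and has the closed form (\ref{xi}). In the other direction, Eqs.~(\ref{floor}) and (\ref{half}) give a minimum signal that no choice of the relative strong phase can remove.

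The results have the following limits.
\begin{itemize}
\item We have not recalculated the PQCD amplitudes, and we give no new central value for the peak asymmetry.
\item The time-averaged bounds (\ref{ceiling}) and (\ref{floor}) are not claimed to be optimal. For our benchmarks the two ends of Eq.~(\ref{floor}) differ by a factor of about $20$.
\item The lower bounds assume a pure $P$ wave and one narrow pole. By Eq.~(\ref{dZ}), restoring the second pole changes $\sqrt H$ by at most the square root of twice its own $\Br_m$.
\item The sample sizes use Eq.~(\ref{nwa}) and an ideal detector. Real tagging, efficiency and background increase them.
\end{itemize}
The upper limit $H\le2\Br_m$ survives the addition of any $S$ wave or crossed-channel amplitude, if the null hypothesis is the asymmetry without the mixing terms. This would lower the limits in Table~\ref{tab} by only $10\%$.

For experiments, the results favor a tagged, time-dependent analysis near the $\omega$ with the event weight (\ref{wopt}), or with the two weights given below Eq.~(\ref{eff}) when the signal is weak. With the branching fractions of Ref.~\cite{GCX}, the effect near the $\phi$ needs more than $10^{12}$ perfectly tagged pairs.

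\section*{APPENDIX: The number of $B$ mesons needed}

We treat the decays as a Poisson process in $s$, $\tau$ and the initial flavor. For $B^0$ and $\bar B^0$ the true and the null intensities are
\begin{equation}
\nu=Ne^{-\tau}W\,\big(|a|^2,\ |\bar a|^2\big),\qquad
\nu_r=r(s,\tau)\,\big(\cos^2\theta,\ \sin^2\theta\big),
\end{equation}
where $r\ge0$ is any integrable function. Below, $\int$ includes the sum over the two flavors. We assume $0<\theta<\pi/2$, which for an oscillating meson can fail only at isolated times. The argument adapts the standard Hellinger tests \cite{LeCam}.

At each point, project the two-component vector $\sqrt\nu$ on $(\cos\theta,\sin\theta)$. This gives the nearest null intensity $\nu_*$, with $r_*=Ne^{-\tau}W(|a|\cos\theta+|\bar a|\sin\theta)^2$. By orthogonality,
\begin{equation}
\int\big(\sqrt\nu-\sqrt{\nu_*}\big)^2=\int\big(\nu-\sqrt{\nu\nu_*}\big)=NH .
\label{proj}
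\end{equation}

The overlap $\int\sqrt{dP\,dP_*}$ of the two Poisson laws is $\exp[-\frac12\int(\sqrt\nu-\sqrt{\nu_*})^2]=e^{-NH/2}$. Let a test have error probabilities $\epsilon_1,\epsilon_2\le\epsilon<1/2$. The Cauchy--Schwarz inequality on its rejection and acceptance regions gives
\begin{equation}
e^{-NH/2}\le\sqrt{\epsilon_1(1-\epsilon_2)}+\sqrt{\epsilon_2(1-\epsilon_1)}\le2\sqrt{\epsilon(1-\epsilon)} .
\end{equation}
This proves the first part of Eq.~(\ref{test}). It also covers smeared, mistagged or background-contaminated data, since a test on such data is a randomized test on the ideal data.

For the second part the amplitudes are regarded as given. Assign to each event the weight
\begin{equation}
w=\sqrt{\frac{\nu}{\nu_*}}=\frac{1}{|a|\cos\theta+|\bar a|\sin\theta}\times
\begin{cases}|a|/\cos\theta & \text{for a } B^0 \text{ tag},\\ |\bar a|/\sin\theta & \text{for a } \bar B^0 \text{ tag},\end{cases}
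\label{wopt}
\end{equation}
and let $\Lambda$ be the product of all the weights. For a Poisson process with intensity $\nu'$, the mean of such a product is $\exp\int(w-1)\nu'$. Under every $\nu_r$ the sum over flavors in the exponent vanishes, so $\Lambda$ has mean $1$. Under $\nu$, Eq.~(\ref{proj}) shows that $1/\Lambda$ has mean $e^{-NH}$.

Reject the null hypothesis when $\Lambda\ge1/\epsilon$. By Markov's inequality the two error probabilities are at most $\epsilon$ and $e^{-NH}/\epsilon$. This proves the second part of Eq.~(\ref{test}). For $\epsilon=0.00135$, $NH\ge5.2$ is necessary and $NH\ge13.3$ is sufficient.

To relate $H$ to the usual significance, let $\sigma=+1$ for a $\bar B^0$ tag and $\sigma=-1$ for a $B^0$ tag. For any real weight $w(s,\tau)$, the statistic $\sum_{\rm events}w\,(\sigma-A_\rho)$ has mean zero under the null hypothesis. Its squared mean under $\nu$, divided by its null variance at the same total rate, is
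\begin{equation}
Z_w^2=2N\,\frac{\big[\int w\,(A-A_\rho)\,e^{-\tau}d\tau\,d\Br\big]^2}{\int w^2(1-A_\rho^2)\,e^{-\tau}d\tau\,d\Br}
\le2N\int\frac{(A-A_\rho)^2}{1-A_\rho^2}\,e^{-\tau}d\tau\,d\Br .
\label{weighted}
\end{equation}
Equality holds for $w\propto(A-A_\rho)/(1-A_\rho^2)$, the optimal observable of Ref.~\cite{AS92}. At leading order in $A-A_\rho$ the right side equals $4NH$.

Finally, Eq.~(\ref{proj}) shows that $Z/2$ is the $L^2$ distance from $\sqrt\nu$ to the square roots of the null intensities. This defines $Z$ for any null hypothesis, including exact $CP$ symmetry. Add a term $\chi$, with branching fraction $\Br_m$, to an arbitrary amplitude on the Dalitz plot. Since $\big||a+f|-|a|\big|\le|f|$, and likewise for $\bar a$, the function $\sqrt\nu$ moves by at most $\sqrt{2N\Br_m}$ in this norm. The triangle inequality gives Eq.~(\ref{dZ}). If the amplitude without $\chi$ satisfies the null hypothesis, it also gives $H\le2\Br_m$.

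\end{document}
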